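# High-energy quark–quark scattering beyond the eikonal approximation: all orders and Borel summability

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper we show that the Wilson-line formula for high-energy quark scattering is the first term of a Borel-summable series. We start from one spin-½ quark crossing an analytic non-abelian field of finite thickness and arbitrary strength. Every order of the eikonal expansion is given in closed form, the remainder is bounded, and the Borel sum is proved to equal the exact retarded amplitude at every energy. We then pass to the quark–quark amplitude, with a regularized average over the gluon field (the regulator is kept fixed). This amplitude has a complete expansion in $s^{-1/2}$, and it equals a limit of Borel sums up to pair-creation and exchange terms which are exponentially small in $\sqrt s$. An abelian example, in the Appendix, shows that the series can diverge and that our large-order estimate is sharp.

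## 1. Introduction

The eikonal approximation originated in potential scattering [1], where its first corrections were also worked out [2]. In a gauge theory the eikonal phase becomes a light-like Wilson line, as is most easily seen on the light front [3]. Nachtmann [4] used this fact to express the quark–quark amplitude at $s\to\infty$ and fixed $t$ as

$$M\simeq-2is\,\delta_{\alpha\beta}\delta_{\gamma\delta}\int d^2{\bf z}\,e^{-i{\bf q}\cdot{\bf z}}\,\big\langle[W_1({\bf z})-{\bf 1}]\otimes[W_2({\bf 0})-{\bf 1}]\big\rangle_A .\tag{1.1}$$

Here $t=-{\bf q}^2$, the Kronecker symbols express helicity conservation, and the wave-function renormalization is included in the average. Meggiolaro [5] rederived (1.1) from a path integral for the truncated propagator. Both derivations approximate the quark propagator in a fixed gluon field and then average formally. Neither bounds the error.

The corrections have since been studied intensively. The quark propagator is known at next-to-eikonal order [6], including the dependence of the field on both light-cone coordinates [7]. Second-order terms have been obtained for gluons [8] and for quarks [9]. Recently Kar, Tarasov and Skokov [10] gave a scheme which generates any order for fields independent of one light-cone coordinate. All these expansions are formal.

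On the rigorous side, the leading high-energy term is known for the Dirac and Klein–Gordon equations [11, 12]. For static potentials there are also complete expansions with power-like remainders [13]. The closest summability results of which we are aware are those of Hargé [14], on the small-time expansion of heat kernels. To our knowledge, it has not been established how the eikonal series of a quark behaves at large orders, or whether it determines the amplitude at finite energy.

Here we answer both questions. For one quark, the terms of the series are given by (2.12)–(2.13), the remainder is bounded in (2.20), and the exact amplitude is recovered from the series in (2.22). For two quarks, eq. (1.1) is replaced by (3.8) and (3.9). The light-front reduction which generates the formal series comes from [3], and the use of energy inequalities to justify high-frequency expansions goes back to Lax [15]. What we add is a control that is uniform in the order and in a whole half-plane of complex energies, and this is what allows the series to be summed.

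Sect. 2 deals with a quark in an external field. Sect. 3 deals with the quark–quark amplitude and ends with comments on the limits of our results. The divergence of the series is proved in the Appendix.

## 2. The case of a single quark in an external field

We consider a quark of mass $m>0$, and use the coordinates $x^\pm=(x^0\pm x^3)/\sqrt2$ and ${\bf x}=(x^1,x^2)$. The indices $j,k$ are transverse, and a unit of length is fixed once and for all. The coupling is absorbed in the hermitian matrices $A_\mu$, so that $D_\mu=\partial_\mu+iA_\mu$ and $[D_\mu,D_\nu]=iF_{\mu\nu}$. No gauge condition is imposed.

Given $\rho,\lambda>0$, we define for a matrix function $u(x^-,{\bf x})$ the norm

$$\|u\|=\sum_{I\in\mathbb N^2,\ l\ge0}\frac{\rho^{|I|}\lambda^l}{I!\,l!}\,\sup\, w\,|\partial_{\bf x}^I\partial_-^l u|,\qquad w=\big(1+(x^-)^2+{\bf x}^2\big)^2 .\tag{2.1}$$

Thus $\rho$ and $\lambda$ are radii of analyticity in ${\bf x}$ and $x^-$. We assume that $A_\mu$ is piecewise continuous in $x^+$, vanishes outside the slab $0\le x^+\le L$, and satisfies

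$$\sup_{x^+}\sum_\mu\|A_\mu\|\le K,\qquad\int_0^Ldx^+\|A_+\|\le K .\tag{2.2}$$

The number $K$ need not be small.

The Dirac equation is $i\partial_0\psi=(H_0+V)\psi$, where $H_0$ is the free Hamiltonian and $V=\gamma^0\gamma^\mu A_\mu$. With $P_\pm=(1\pm\alpha^3)/2$ one has

$${\cal L}\equiv i\partial_0-H_0-V=\sqrt2\,i\,(P_+D_++P_-D_-)-h,\qquad h=-i\alpha^jD_j+\beta m,\tag{2.3}$$

and $hP_\pm=P_\mp h$. Let the incoming quark have $p^+=\omega$ and $p^-=m_t^2/2\omega$, with $m_t^2={\bf p}^2+m^2$. Its plane wave, normalized by $\bar u\gamma^\mu u=2p^\mu$, is

$$\psi_p=(\sqrt2\,\omega)^{1/2}e^{-i\omega x^-}\Psi^0,\qquad\Psi^0=\Big(1+\frac{h_{\bf p}}{\sqrt2\,\omega}\Big)\chi\,e^{i{\bf p}\cdot{\bf x}-ip^-x^+}.\tag{2.4}$$

Here $h_{\bf p}=\boldsymbol\alpha\cdot{\bf p}+\beta m$, and $\chi=P_+\chi$ is a unit vector in spin and colour. The eigenvalue of $\Sigma^3$ on $\chi$ labels the light-cone helicity. Primes refer to the outgoing quark, and $\omega'=\omega+q^+$.

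We write the retarded solution as $\psi=(\sqrt2\,\omega)^{1/2}e^{-i\omega x^-}\Psi$, with $\Psi=\Psi^0+\Phi$. Then

$$({\cal L}+\sqrt2\,\omega P_-)\Psi=0,\qquad({\cal L}+\sqrt2\,\omega P_-)\Phi=V\Psi^0 .\tag{2.5}$$

The truncated retarded propagator between on-shell spinors is

$$T(p',p)=-i\int d^4x\,\psi_{p'}^\dagger V\psi\equiv2\sqrt{\omega\omega'}\,f(\omega),\tag{2.6}$$

where

$$f(\omega)=-\frac i{\sqrt2}\int d^4x\,\tilde\Psi^0\,V\,(\Psi^0+\Phi),\qquad\tilde\Psi^0=\chi'^\dagger\Big(1+\frac{h_{{\bf p}'}}{\sqrt2\,\omega'}\Big)e^{iq^+x^-+ip'^-x^+-i{\bf p}'\cdot{\bf x}} .\tag{2.7}$$

Feynman boundary conditions will be restored in Sect. 3. We study $f$ at fixed real ${\bf p},{\bf p}',q^+$. The constants $C,c$ below may depend on these and on $m,\rho,\lambda$. They do not depend on $\omega$, $K$, $L$ or the order of the expansion.

Our first step is to let $\omega$ become complex. Let $U_\omega$ be the evolution operator in $x^0$ of the first equation (2.5), acting on $L^2(\mathbb R^3)$. Its Dyson series is built from $e^{-iH_0x^0}$ and bounded multiplication operators. Hence $U_\omega$ is entire in $\omega$ and propagates with speed at most one. Since $V$ is hermitian, a square-integrable solution obeys

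$$\frac d{dx^0}\|\Psi\|_{L^2}^2=-2\sqrt2\,{\rm Im}\,\omega\,\|P_-\Psi\|^2_{L^2},\tag{2.8}$$

so that $U_\omega$ is a contraction for ${\rm Im}\,\omega\ge0$.

Denote by $\|\cdot\|_{1,2}$ and $\|\cdot\|_{\infty,2}$ the integral and the supremum over $x^0$ of the spatial $L^2$ norm, restricted to $x^+\le L$. Sources located at $x^+>L$ cannot influence this region. Therefore, if $({\cal L}+\sqrt2\,\omega P_-)E=J$ and $E\to0$ in $L^2$ as $x^0\to-\infty$, Duhamel's formula gives

$$\|E\|_{\infty,2}\le\|J\|_{1,2}\qquad({\rm Im}\,\omega\ge0).\tag{2.9}$$

At time $x^0$ the slab occupies the interval $\sqrt2x^0-L\le x^-\le\sqrt2x^0$. The $L^2$ norm of $1/w$ there is at most $C(1+d)^{-5/2}$, where $d$ is the distance of this interval from the origin. On the slab, consequently, $\|1/w\|_{1,2}\le C(1+L)$, and the norms $\|V\|_{1,2}$ and $\|V\|_{L^1}$ are at most $CK(1+L)$.

It follows from (2.5), (2.7) and (2.9) that $f$ is holomorphic for ${\rm Im}\,\omega>0$. It is also continuous and bounded on the closed upper half-plane, once arbitrarily small discs around $0$ and $-q^+$ are removed. This bound is polynomial in $K$.

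We next construct the formal series $\Psi\sim\sum_n\omega^{-n}\Psi_n$. For $a=P_+\Psi$ and $b=P_-\Psi$, eq. (2.5) reads

$$\sqrt2\,iD_+a=hb,\qquad\sqrt2\,(\omega+iD_-)b=ha .\tag{2.10}$$

Solving the second equation order by order gives

$$b_n=\frac1{\sqrt2}\sum_{l=0}^{n-1}(-iD_-)^lh\,a_{n-1-l},\qquad iD_+a_n=\sum_{l=0}^{n-1}O_l\,a_{n-1-l},\qquad O_l\equiv\tfrac12\,h(-iD_-)^lh .\tag{2.11}$$

Let $W(\tau,\tau')=P\exp[-i\int_{\tau'}^\tau A_+dx^+]$, at fixed $x^-$ and ${\bf x}$. The solution which is free for $x^+<0$ is $a_n={\cal W}_n(x^+)e^{i{\bf p}\cdot{\bf x}}\chi$, with ${\cal W}_0(\tau)=W(\tau,0)$ and

$${\cal W}_n(\tau)=\sum_{r=1}^n(-i)^r\sum_{l_1+\dots+l_r=n-r}\ \int\limits_{0<\tau_1<\dots<\tau_r<\tau}d^r\tau\ W(\tau,\tau_r)O_{l_r}(\tau_r)W(\tau_r,\tau_{r-1})\cdots O_{l_1}(\tau_1)W(\tau_1,0).\tag{2.12}$$

Derivatives act on everything to their right. The terms of $\Psi_n=a_n+b_n$ without any factor of $A$ form the Taylor coefficient $\Psi^0_n$ of $\Psi^0$. We call the sum of the other terms $\Phi_n$.

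To obtain the series for $f$, we substitute $V\Psi=({\cal L}|_{A=0}+\sqrt2\,\omega P_-)\Phi$ in (2.7) and integrate by parts over the slab, order by order. This is allowed because $\Phi_n$ and its derivatives in $x^-$ and ${\bf x}$ are $O(1/w)$. The transposed free operator annihilates $\tilde\Psi^0$, and only the boundary $x^+=L$ contributes:

$$\sum_n\frac{f_n}{\omega^n}=e^{ip'^-L}\sum_n\frac1{\omega^n}\int dx^-d^2{\bf x}\ e^{iq^+x^--i{\bf p}'\cdot{\bf x}}\,\chi'^\dagger\big[{\cal W}_n(L)-{\cal W}_n(L)|_{A=0}\big]e^{i{\bf p}\cdot{\bf x}}\chi .\tag{2.13}$$

The prefactor is to be expanded in $1/\omega$ as well. The term $f_0$ is the eikonal propagator of [4, 5]. Using $\alpha^k\alpha^j=\delta^{kj}+i\epsilon^{kj}\Sigma^3$ and $2hXh=\{h^2,X\}-[h,[h,X]]$, the first two insertions are

$$\begin{aligned}O_0&=\tfrac12\,(m^2-D_jD_j+\Sigma^3F_{12}),\\ O_1&=\tfrac12\{O_0,-iD_-\}+\tfrac14[D_j,F_{j-}]+\tfrac i4\Sigma^3\epsilon^{kj}\{D_k,F_{j-}\}+\tfrac i2\,m\,\gamma^jF_{j-}.\end{aligned}\tag{2.14}$$

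They contain the structures familiar from [6, 7, 9]. Only the last term flips the helicity.

We now estimate all orders at once. Each term of $a_n$ or $b_n$ is an integral of a *word*: a product of consecutive Wilson lines, $d$ factors $h$ and $l$ factors $-iD_-$, applied to $e^{i{\bf p}\cdot{\bf x}}\chi$. Moving the plane wave to the left turns $h$ into $-i\alpha^j\partial_j+\alpha^jA_j+h_{\bf p}$. We expand all factors, including the Wilson lines, into monomials.

Take a monomial with $d'$ operators $\alpha^j\partial_j$, $l'$ operators $\partial_-$, and at least one field factor. Call the field factors $u_1,u_2,\dots$. We apply the Leibniz rule and replace each derivative of each $u_i$ by its weighted supremum, which is allowed since $w\ge1$. The bound only increases if every derivative is allowed to act on all the $u_i$.

The result is $(\partial_{X_1}+\partial_{X_2})^{d'}\partial_Y^{l'}$, at the origin, of the product of the series (2.1) for the $u_i$, with $\rho^{|I|}\lambda^l$ replaced by $X^IY^l$. These series have non-negative coefficients. The monomial is therefore bounded by

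$$\frac1w\,\frac{d'!\,l'!}{\rho^{d'}\lambda^{l'}}\prod_i\|u_i\| .$$

In the sum over monomials the Wilson lines contribute at most $e^K$. The factors $h$ contribute

$$\sum_{i=0}^d\binom di(K+m_t)^i\frac{(d-i)!}{\rho^{d-i}}\le\frac{d!}{\rho^d}\,e^{\rho(K+m_t)},$$

and similarly the factors $-iD_-$ contribute at most $l!\,\lambda^{-l}e^{\lambda K}$. The $A$-dependent part of a word is thus bounded by

$$\frac\Gamma w\,\frac{d!\,l!}{\rho^d\lambda^l},\qquad\Gamma=e^{(1+\rho+\lambda)K+\rho m_t}.\tag{2.15}$$

For $n\ge1$, $a_n$ contains $\binom{n-1}{r-1}$ words with $d=2r$ and $l=n-r$. Likewise $b_n$ contains $\binom{n-1}r$ words with $d=2r+1$ and $l=n-1-r$. In both cases the $\tau$ integrals and the factors ½ supply $(L/2)^r/r!$. Setting

$$R_0=\min\Big(\lambda,\frac{\rho^2}{2L}\Big)$$

and using $\binom{2r}r\le4^r$, we find

$$w|P_+\Phi_n|\le\Gamma\,(n-1)!\sum_{r=1}^nr\,R_0^{-n},\qquad w|P_-\Phi_n|\le\frac\Gamma\rho\,(n-1)!\sum_{r=0}^{n-1}(2r+1)R_0^{-(n-1)} .$$

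Since $R_0\le\lambda$, we have on the slab, for all $n\ge0$,

$$|\Phi_n|\le\Big(1+\frac\lambda\rho\Big)\frac\Gamma w\,(n+1)!\,R_0^{-n}.\tag{2.16}$$

For the integrated coefficients (2.13) one can do better. In a monomial, let $\partial_R$ and $\partial_L$ denote a derivative acting on the fields to its right and to its left. Write $\partial_R=\frac12(\partial_R-\partial_L)+\frac12(\partial_R+\partial_L)$. Under the integral the second term is a constant, proportional to the momentum transfer. The first is bounded by one half of a derivative acting on all the fields. The same counting then holds with $(\rho,\lambda)$ replaced by $(2\rho,2\lambda)$ and a larger $\Gamma$. The prefactor in (2.13) is a convergent series and does not affect the growth rate, so

$$\limsup_{n\to\infty}\Big(\frac{|f_n|}{n!}\Big)^{1/n}\le\max\Big(\frac1{2\lambda},\frac L{2\rho^2}\Big).\tag{2.17}$$

The hermiticity of $A$ was not used in (2.15)–(2.17).

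It remains to compare the series with the exact solution. Put

$$R=R_0/2,\qquad\omega_0=4(1+L+|q^+|).$$

We say that a function $u(\omega)$, with values in a normed space, has *constant* $C_u$ if

$$\Big\|u-\sum_{n<N}u_n\omega^{-n}\Big\|\le C_u\frac{N!}{(R|\omega|)^N}\qquad\text{for all }N\ge0,\ \ {\rm Im}\,\omega\ge0,\ \ |\omega|\ge\omega_0 .\tag{2.18}$$

Letting $\omega\to\infty$ shows that $\|u_n\|\le C_un!R^{-n}$. If $r_N$ denotes the remainder in (2.18), then

$$r_N(uv)=\sum_{n<N}u_n\omega^{-n}r_{N-n}(v)+r_N(u)\,v .$$

Since $\sum_{n\le N}n!(N-n)!\le3\,N!$, a product has constant $3C_uC_v$.

The free spinors $\Psi^0$ and $\tilde\Psi^0$ are holomorphic in $1/\omega$ for $|\omega|\ge\omega_0/2$, and are bounded there by $C$ on the slab. By Cauchy's estimate their remainders are at most

$$2C\Big(\frac{\omega_0}{2|\omega|}\Big)^N\le2Ce^{\omega_0R}\frac{N!}{(R|\omega|)^N}.$$

The product $\omega_0R$ is bounded independently of $L$, so both spinors satisfy (2.18), in the supremum norm, with a constant $C$.

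For the scattered wave, consider $E=\Phi-\sum_{n\le N}\omega^{-n}\Phi_n$. We cut off the $\Phi_n$ smoothly in $L<x^+<L+1$, which has no effect in (2.9). The recursion (2.11) is equivalent to $P_-\Phi_0=0$ and ${\cal L}\Phi_n+\sqrt2P_-\Phi_{n+1}=V\Psi_n^0$. The sum over $n$ therefore telescopes, and for $x^+\le L$

$$({\cal L}+\sqrt2\,\omega P_-)E=V\,r_{N+1}(\Psi^0)+\sqrt2\,\omega^{-N}P_-\Phi_{N+1}.\tag{2.19}$$

Jumps of $A$ in $x^+$ produce no delta functions here, because $\partial_+$ acts only on the continuous components $a_n$.

By (2.9) and (2.16), and since $R_0^{-1}\le C(1+L)$, the wave $\Phi$ has constant $C(1+L)^2e^{cK}$ in the norm $\|\cdot\|_{\infty,2}$. The factor $(N+1)(N+2)$ has been absorbed in passing from $R_0$ to $R$. Inserting this in (2.7) and applying the product rule, we reach our first result.

*For every field satisfying (2.2), every $N\ge0$, and every $\omega$ with ${\rm Im}\,\omega\ge0$ and $|\omega|\ge\omega_0$,*

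$$\Big|f(\omega)-\sum_{n<N}\frac{f_n}{\omega^n}\Big|\le C(1+L)^3e^{cK}\frac{N!}{(R|\omega|)^N},\qquad R=\min\Big(\frac\lambda2,\frac{\rho^2}{4L}\Big).\tag{2.20}$$

In particular, stopping at $N=\lfloor R\omega\rfloor$ leaves an error $O(\sqrt\omega\,e^{-R\omega})$.

We can now sum the series. The Nevanlinna–Sokal theorem [16] concerns a function which is holomorphic for ${\rm Re}\,(1/z)>\omega_0$ and has there an expansion $\sum c_nz^n$, with remainders bounded by a constant times $N!(|z|/R)^N$. It states three things:

- the series $B(\sigma)=\sum c_n\sigma^n/n!$ converges for $|\sigma|<R$;
- $B$ continues analytically along the positive axis, where it is $O(e^{\omega_0\sigma})$;
- the function equals $z^{-1}\int_0^\infty e^{-\sigma/z}B(\sigma)\,d\sigma$.

Eq. (2.20) is precisely its hypothesis, with $z=i/\omega$. Hence

$$B(\sigma)=\sum_nf_n\frac{(-i\sigma)^n}{n!},\qquad f(\omega)=-i\omega\int_0^\infty d\sigma\,e^{i\omega\sigma}B(\sigma)\quad({\rm Im}\,\omega>\omega_0).\tag{2.21}$$

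To return to real energies, write $e^{i\omega\sigma-\varepsilon\sigma^2}$ as a Gaussian superposition of the functions $e^{i\zeta\sigma}$ with ${\rm Im}\,\zeta=2\omega_0$. Fubini's theorem and (2.21) give

$$-i\omega\int_0^\infty d\sigma\,e^{i\omega\sigma-\varepsilon\sigma^2}B(\sigma)=\omega\int_{{\rm Im}\,\zeta=2\omega_0}\frac{d\zeta}{\sqrt{4\pi\varepsilon}}\,e^{-(\zeta-\omega)^2/4\varepsilon}\,\frac{f(\zeta)}\zeta .$$

By the properties of $f$ derived after (2.9), the contour can be lowered to the real axis, except for small semicircles above $0$ and $-q^+$. If $\omega$ is real and different from these points, ${\rm Re}\,(\zeta-\omega)^2>0$ on sufficiently small semicircles, so their contribution vanishes as $\varepsilon\to0$. On the real axis the Gaussian tends to a delta function. This proves our second result.

*The eikonal series determines the exact retarded amplitude at every real $\omega\ne0,-q^+$:*

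$$f(\omega)=-i\omega\lim_{\varepsilon\to0^+}\int_0^\infty d\sigma\,e^{i\omega\sigma-\varepsilon\sigma^2}B(\sigma).\tag{2.22}$$

The energy need not be large. Negative values of $\omega$ or $\omega'$ describe negative-energy solutions, so the series determines the pair-creation amplitudes as well.

## 3. The case of two colliding quarks

We choose the frame in which the momentum transfer is exactly transverse. In components $(p^+,p^-,{\bf p})$,

$$p_1,\,p_1'=\Big(\omega,\frac{m_t^2}{2\omega},\mp\frac{\bf q}2\Big),\qquad p_2,\,p_2'=\Big(\frac{m_t^2}{2\omega},\omega,\pm\frac{\bf q}2\Big),\qquad\omega=\frac{\sqrt s+\sqrt{s-4m_t^2}}{2\sqrt2},\tag{3.1}$$

with $m_t^2=m^2-t/4$. The physical region is $\omega\ge m_t/\sqrt2$, and $4\omega^2=2s+O(1)$. Sect. 2 applies to the second quark after exchanging the labels $+$ and $-$.

The average over the gluon field must be given a meaning before anything can be proved about it. We fix $\rho,\kappa>0$ and measure the size of a field by

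$$K(A)=\sum_\mu\sum_{I\in\mathbb N^4}\frac{\rho^{|I|}}{I!}\sup_x\,e^{\kappa|x|}\,|\partial^IA_\mu(x)|,\tag{3.2}$$

in light-cone coordinates, where $|x|$ is the Euclidean length. The field is no longer confined to a slab. We define

$$\langle O\rangle_A=\int d\nu(A)\int d^4y\ O[A(\cdot-y)],\qquad d\nu=\Delta[A]\,d\nu_0 .\tag{3.3}$$

Here $\Delta[A]$ is the fermion determinant, normalized to $\Delta[0]=1$. The measure $\nu_0$ is any complex measure, independent of $s$, such that $\int d|\nu_0|\,e^{cK(A)}<\infty$ for all $c$. Constant normalization factors, including the wave-function renormalization, are absorbed in $\nu_0$. From now on the constants may also depend on $\nu_0$ and $\kappa$.

This class contains the Minkowskian functional integral of [4, 5], at any coupling, in the following regularization. One expands $A$ in a finite number of Hermite modes with coefficients $c_i$, and takes

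$$d\nu_0\propto\exp\Big(iS_{\rm YM}[A]-\epsilon\sum_i c_i^2\Big)\prod_i dc_i,\qquad\epsilon>0.$$

Since $K(A)\le C\sum_i|c_i|$, the required integrals are finite. The integral over $y$ in (3.3) restores translation invariance.

That integral produces the delta function of momentum conservation. The reduction formula used in [4, 5] then defines the amplitude as

$$iM=\int d\nu\,\big[T^F_{11}T^F_{22}-T^F_{12}T^F_{21}\big].\tag{3.4}$$

Here $T^F_{ab}$ is the on-shell truncated *Feynman* propagator from $p_b$ to $p'_a$, and the second term is the exchange contribution. We first compare (3.4) with

$$iM^R\equiv\int d\nu\,T_{11}T_{22}=4\omega^2\int d\nu\,f^{(1)}f^{(2)},\tag{3.5}$$

which contains only the retarded amplitudes of the two quarks.

Let $S$ be the unitary one-particle scattering operator, and let $S_{\pm\pm}$, $S_{\pm\mp}$ be its blocks between positive and negative energies. We use two standard facts about smooth, rapidly decreasing fields [17], in which colour plays no role. The blocks $S_{\pm\mp}$ are Hilbert–Schmidt, and $|\Delta|^2=\det(S_{--}^\dagger S_{--})$.

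The block $S_{--}$ is then a Fredholm operator, and its index is zero because $A$ can be scaled continuously to zero. It is therefore invertible whenever $\Delta\ne0$. The Feynman solution is obtained by adding to $\psi_p$ the incoming negative-energy wave which cancels the outgoing one. Hence

$$T^F_{ab}=T_{ab}-X_{ab},\qquad X_{ab}=(\eta_a,\,S_{--}^{-1}\xi_b),\tag{3.6}$$

where $\xi_b$ and $\eta_a$ are the negative-energy parts of the $L^2$ functions $(S-1)\psi_{p_b}$ and $(S^\dagger-1)\psi_{p'_a}$.

The inverse in (3.6) can be large, but the determinant compensates for it. Indeed, $|\Delta|$ is the product of the singular values of $S_{--}$, none of which exceeds one. If $s_1\le s_2$ are the two smallest, then $S_{--}^{-1}$ has norm $1/s_1$ and its antisymmetric square has norm $1/s_1s_2$. Thus

$$|\Delta|\le1,\qquad|\Delta X_{ab}|\le\|\eta_a\|\,\|\xi_b\|,\qquad|\Delta\det X|\le\|\eta_1\|\,\|\eta_2\|\,\|\xi_1\|\,\|\xi_2\| ,$$

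with $L^2$ norms on the right.

To bound these norms we translate the field by $x^-\to x^-+z$. This multiplies $(S-1)\psi_{p_1}$ by $e^{iz(\omega-\hat p^+)}$, where $\hat p^+=(H_0-i\partial_3)/\sqrt2$. By (3.2) the translated field is holomorphic for $|z|<\rho$ and bounded by $K(A)e^{-\kappa|x|}$. Its Dyson series converges, so the relation extends to complex $z$. Letting $z\to-i\rho$ gives

$$\big\|e^{\rho(\omega-\hat p^+)}(S-1)\psi_{p_1}\big\|\le C\sqrt\omega\,e^{cK(A)} .$$

Now $\hat p^+\le0$ on negative energies, so $\|\xi_1\|\le C\sqrt\omega\,e^{cK(A)}e^{-\rho\omega}$. The same argument bounds $\eta_1$, and a translation in $x^+$ bounds $\xi_2$ and $\eta_2$.

The translation in $x^-$ also multiplies $T_{21}$ and $T_{12}$ by $e^{\pm iz(\omega-m_t^2/2\omega)}$. Since $|T_{ab}|\le C\omega e^{cK(A)}$ for all $|z|<\rho$, these two amplitudes are at most $C\omega e^{cK(A)}e^{-\rho\omega}$. Each term in the difference between (3.4) and (3.5) contains at least two exponentially small factors. Therefore

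$$|M-M^R|\le C\,\omega^2e^{-2\rho\omega}.\tag{3.7}$$

Next we give the Wilson lines a finite length. Let $f^{(1)}_L$ be the amplitude of the first quark in the field restricted to $|x^+|\le L/2$. Let $f_L^{(2)}$ be that of the second quark in the field restricted to $|x^-|\le L/2$. Since $q^\pm=0$, the slabs can be shifted to $[0,L]$ without changing the amplitudes. Condition (2.2) then holds with $\lambda=\rho$ and $K\le CK(A)$, uniformly in $L$.

The difference between the full and the restricted scattered waves obeys

$$({\cal L}+\sqrt2\,\omega P_-)(\Phi-\Phi_L)=(V-V_L)(\Psi^0+\Phi_L),\qquad|V-V_L|\le CK(A)\,e^{-\kappa L/4}e^{-\kappa|x|/2}.$$

For physical $\omega$ the free spinors are bounded on all of space-time. Using (2.7) and (2.9) without the restriction on $x^+$, we get

$$|f^{(a)}-f^{(a)}_L|\le C\,(1+K(A))^3e^{-\kappa L/4}.$$

By (2.20) and the product rule, $\int d\nu\,f_L^{(1)}f_L^{(2)}$ satisfies (2.18) with constant $C(1+L)^6$. Its coefficients are correlators of the decorated Wilson lines (2.12):

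$${\cal C}_n(L)=\sum_{i=0}^n\int d\nu\,f^{(1)}_{L,i}\,f^{(2)}_{L,n-i}.$$

By dominated convergence it also has the analyticity and boundedness properties used to prove (2.22). Let $B_L(\sigma)$ be the analytic continuation of $\sum_n{\cal C}_n(L)(-i\sigma)^n/n!$. Collecting the above estimates, we obtain the main result.

*For every average (3.3) and at every physical $s$ and $t$,*

$$M^R=-4\omega^3\lim_{L\to\infty}\ \lim_{\varepsilon\to0^+}\int_0^\infty d\sigma\,e^{i\omega\sigma-\varepsilon\sigma^2}B_L(\sigma),\tag{3.8}$$

*and the full amplitude $M$ differs from $M^R$ by at most (3.7). Moreover, for all $N\ge0$, $L\ge\rho/2$ and physical $\omega\ge4(1+L)$,*

$$\Big|\frac{iM}{4\omega^2}-\sum_{n<N}\frac{{\cal C}_n(L)}{\omega^n}\Big|\le C\Big[(1+L)^6N!\Big(\frac{4L}{\rho^2\omega}\Big)^N+e^{-\kappa L/4}+e^{-2\rho\omega}\Big],\tag{3.9}$$

*with $C$ independent of $N$, $L$ and $\omega$.*

We draw three consequences. The first follows by choosing $L=\rho\sqrt{\omega/\kappa}$ and $N=\lfloor\rho\sqrt{\kappa\omega}/4\rfloor$. The right-hand side of (3.9) becomes $O(\omega^4e^{-\rho\sqrt{\kappa\omega}/4})$. A finite sum of Wilson-line correlators thus gives $M$ with an error which is exponentially small in $s^{1/4}$.

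The second is that the lines can be made infinite at each order. Fix $N\ge1$, take $L$ large and $L'\in[L,L+1]$, and put $\Omega=e^{\kappa L/4N}$. Subtract (3.9) for $L'$ from (3.9) for $L$, at $\omega=\Omega/y$ with $y\in[\frac12,1]$. This gives

$$\Big|\sum_{n<N}[{\cal C}_n(L)-{\cal C}_n(L')]\,\Omega^{-n}y^n\Big|\le C_NL^{N+6}\,\Omega^{-N}.$$

All norms on polynomials of degree less than $N$ are equivalent, so $|{\cal C}_n(L)-{\cal C}_n(L')|\le C'_NL^{N+6}\Omega^{n-N}$. Summing over unit steps in $L$, we see that ${\cal C}_n(L)$ converges to a limit ${\cal C}_n$, with an error of the same order.

Now set $\omega=\Omega$ in (3.9) and replace ${\cal C}_n(L)$ by ${\cal C}_n$. The remainder is $O(\omega^{-N}\log^{N+6}\omega)$. Applying this with $N+1$ in place of $N$ removes the logarithms, so that for every $N$

$$M=-4i\omega^2\Big[\sum_{n<N}\frac{{\cal C}_n}{\omega^n}+O(\omega^{-N})\Big].\tag{3.10}$$

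By (2.13) and (3.3), ${\cal C}_0$ is the coefficient of $-2is$ in (1.1). In particular, (1.1) gives $M/s$ with an error $O(s^{-1/2})$.

The third consequence concerns the helicity-flip amplitudes, which vanish in (1.1). By (2.14), $f_0$ and $f_1$ conserve the helicity, and the flip part of $f_2$ comes from a single insertion of $\frac i2m\gamma^jF_{j-}$. The double-flip amplitude is therefore $O(1/s)$. If only the first quark flips, (3.10) gives

$$M=-2im\int d^2{\bf z}\,e^{-i{\bf q}\cdot{\bf z}}\int_{-\infty}^{\infty}d\tau\,\Big\langle\big[W(\infty,\tau)\gamma^jF_{j-}W(\tau,-\infty)\big]({\bf z})\otimes[W_2({\bf 0})-{\bf 1}]\Big\rangle_A+O(s^{-1/2}),\tag{3.11}$$

where the two factors are taken between the vectors $\chi'$ and $\chi$ of the respective quarks.

We close with some comments on the scope of these results. Those of Sect. 2 hold for each field satisfying (2.2), however strong, and involve no further assumption. Those of this section hold for every average (3.3), but their constants depend on $\nu_0$, and we have not shown that the regulator can be removed.

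Indeed, the removal of the regulator is not expected to commute with $s\to\infty$. In continuum QCD, gluon modes whose momenta grow with the energy make light-like Wilson lines singular and generate powers of $\log s$ [18]. This limitation already affects (1.1), as noted in [5]. At fixed regulator, the two approximations which lead to (1.1), namely the eikonal propagation of the quarks and the neglect of the exchange term, are now controlled to all orders. Eq. (3.8) holds at finite $s$, so it does not require the high-energy limit to be taken first.

## Appendix: The abelian case

We show here that the factorial in (2.20) cannot be removed and that the constant $L/2\rho^2$ in (2.17) is optimal. Take an abelian field whose only component is

$$A_+=g\,\varphi(x^-)\,U({\bf x})\quad(0\le x^+\le L),\qquad U({\bf x})=\frac{v(x^2)}{[\rho_0^2+(x^1)^2]^2}.\tag{A.1}$$

Here $\varphi$ and $v$ are real, non-zero Schwartz functions with compactly supported Fourier transforms, and $\hat\varphi$ is supported in $[-\Lambda,\Lambda]$. The norm (2.1) is finite for every $\rho<\rho_0$ and every $\lambda$. We consider forward scattering, with ${\bf p}={\bf p}'=0$, $q^+=0$ and $\chi'=\chi$.

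The coefficients $f_n(g)$ are entire functions of $g$. By (2.17), for all complex $g$,

$$\limsup_n\Big(\frac{|f_n(g)|}{n!}\Big)^{1/n}\le\frac L{2\rho_0^2}.\tag{A.2}$$

We first prove the opposite inequality for the coefficient $d_n$ of $g^2$ in $f_n(g)$. On the wave $e^{-i\xi x^-+i{\bf k}\cdot{\bf x}}$, the series $\sum_l\omega^{-l-1}O_l$ acts as $({\bf k}^2+m^2)/2(\omega+\xi)$. With $z=1/\omega$, eq. (2.13) then gives the identity of formal series

$$\sum_nd_nz^n=-\int_0^Ld\tau\,(L-\tau)\int\frac{d\xi\,d^2{\bf k}}{(2\pi)^3}\,|\hat\varphi|^2|\hat U|^2\exp\Big[\frac{-i\tau{\bf k}^2z}{2(1+\xi z)}\Big]G(z),\qquad G(z)=\exp\Big[\frac{i\tau m^2\xi z^2}{2(1+\xi z)}\Big].\tag{A.3}$$

Expand the first exponential, and define

$$Q_r=\int\frac{d^2{\bf k}}{(2\pi)^2}|\hat U|^2|{\bf k}|^{2r},\qquad J_r=\|\varphi\|_{L^2}^2\,\frac{L^{r+2}Q_r}{2^r(r+2)!}.\tag{A.4}$$

The term of order $r=n$ contributes to $d_n$ a quantity of modulus $J_n$. The term of order $r=n-l$ involves the coefficient of $z^l$ in $(1+\xi z)^{-r}G(z)$. On the circle $|z|=1/(2n\Lambda)$, both factors have modulus at most 2 when $n$ is large. Cauchy's estimate therefore gives

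$$|d_n|\ge J_n-4\sum_{l=1}^n(2n\Lambda)^lJ_{n-l}.\tag{A.5}$$

The Fourier transform of $(\rho_0^2+x^2)^{-2}$ is proportional to $(1+\rho_0|k|)e^{-\rho_0|k|}$. Hence $Q_r\ge c\,(2r)!\,(2\rho_0)^{-2r}$ with $c>0$. The moments $Q_r$ are log-convex, so $Q_r/Q_{r-1}\ge(Q_r/Q_0)^{1/r}\ge c'r^2$. It follows that $J_{r-1}/J_r\le C_1/r$, with $C_1$ independent of $\varphi$, and

$$\frac{J_{n-l}}{J_n}\le C_1^l\,\frac{(n-l)!}{n!}\le\Big(\frac{eC_1}n\Big)^l .$$

We choose $\Lambda\le1/(18eC_1)$. Then (A.5) gives $|d_n|\ge J_n/2$ for large $n$, and the lower bound on $Q_n$ yields

$$\liminf_n\Big(\frac{|d_n|}{n!}\Big)^{1/n}\ge\frac L{2\rho_0^2}.\tag{A.6}$$

We must still exclude cancellations among the powers of $g$. The functions

$$u_n(g)=\frac1n\log\frac{|f_n(g)|}{n!}$$

are subharmonic on $\mathbb C$, and by (2.16) they are locally bounded above, uniformly in $n$. We use three standard facts of potential theory [19]:

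- the upper semicontinuous regularization $u^*$ of $\limsup u_n$ is subharmonic, and equals $\limsup u_n$ outside a polar set;
- a subharmonic function which is bounded above on $\mathbb C$ is constant;
- if $\limsup u_n\le c$ everywhere, then $\limsup_n\max_{|g|\le1}u_n\le c$ (Hartogs' lemma).

By (A.2), $u^*$ is a constant not larger than $\log(L/2\rho_0^2)$. Since $|d_n|\le\max_{|g|=1}|f_n(g)|$, Hartogs' lemma and (A.6) show that it is not smaller either. A polar set meets the real axis in a set of measure zero. We conclude that, *for almost every real coupling $g$,*

$$\limsup_{n\to\infty}\Big(\frac{|f_n(g)|}{n!}\Big)^{1/n}=\frac L{2\rho_0^2}.\tag{A.7}$$

For these couplings the eikonal series diverges at every energy, and its Borel transform has radius of convergence exactly $2\rho_0^2/L$. Its Borel sum (2.22) is nevertheless the exact retarded amplitude.
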